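\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\barK}{\overline{K}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\tube}[1]{\mathopen]#1\mathclose[}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Classifying definable sets over henselian fields with finite residue field.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a definable set over the Hahn field $\F_q((t^\Q))$ is determined up to definable bijection by its dimension and two Euler characteristics, and that the Grothendieck ring is $\Z[1/p]\times\Z[1/p]$. The same holds for every henselian field of characteristic $p$ with finite residue field whose finite extensions are all unramified. In arbitrary characteristic we find all strong Euler characteristics of all henselian fields with finite residue field.
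\end{abstract}
\maketitle

\section*{Introduction.}

We prove the following two theorems (see Corollary \ref{cor:class} and Theorem \ref{thm:strong}). In both, $K$ is a field with a non-trivial henselian valuation whose residue field is finite of characteristic $p$.

\begin{ithm}\label{thmA}
Suppose that $K$ has characteristic $p$ and that all its finite extensions are unramified; for example, $K=\F_q((t^\Q))$. There is an Euler characteristic $\chi$ on $K$, with values in $\Z[1/p]^2$, such that two definable sets are in definable bijection if and only if they have the same dimension and the same $\chi$. Every value occurs in every positive dimension, and the Grothendieck ring of $K$ is $\Z[1/p]^2$.
\end{ithm}

\begin{ithm}\label{thmB}
In any characteristic, $K$ has a non-trivial strong Euler characteristic if and only if all its finite extensions are unramified. In that case the strong Euler characteristics with values in a ring $R$ correspond bijectively to the ring homomorphisms $\Z[1/p]^2\to R$.
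\end{ithm}

An Euler characteristic is an additive and multiplicative invariant of definable sets under definable bijection. The Grothendieck ring is the target of the universal one, and ``strong'' means that a Fubini rule holds. (The definitions are recalled below.)

Kraj\'i\v{c}ek and Scanlon \cite{KS} raised the problem of computing Grothendieck rings, and asked which fields have a non-trivial strong Euler characteristic. Over a real closed field, dimension and one Euler characteristic classify the definable sets \cite{vdD}. Over $\Q_p$, dimension alone classifies the infinite ones \cite{Cl}, and the Grothendieck rings of $\Q_p$ and $\F_q((t))$ vanish \cite{CH}. In residue characteristic zero, Hrushovski and Kazhdan \cite{HK} and Stout and Vermeulen \cite{SV} describe the Grothendieck ring in terms of the residue field and the value group. In positive residue characteristic the only computations we know of are vanishing theorems, and Theorem \ref{thmA} appears to be the first with a non-zero answer. Theorem \ref{thmB} settles the question of Kraj\'i\v{c}ek and Scanlon for henselian fields with finite residue field. We do not settle it for arbitrary fields, and we do not prove an analogue of Theorem \ref{thmA} in characteristic zero.

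The proofs rest on the fact that the Galois group of such a field is generated by one lift of Frobenius, so that every curve already has semistable reduction. (Passing to a field over which a given Weil element is a Frobenius and the reduction is semistable is a known way to compute traces; see \cite{BLGGT} and \cite{DD}. Rational points over our fields are studied in \cite{Ka}.) Kuhlmann's theory of tame fields \cite{Ku} shows that definable sets are cut out by Frobenius classes in finite covers. The traces of Frobenius and of its inverse on $\ell$-adic cohomology then give two Euler characteristics, by the usual reduction of the trace formula to curves. For pseudofinite fields the use of \'etale cohomology was suggested by Hrushovski, and Johnson found a similar pair of Euler characteristics; see \cite{Jo}. Conversely, semistable models cut the points of a curve into discs and annuli. This shows that two invariants suffice in dimension one, provided that one may divide by $p$.

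The main difficulty is to justify this division. Wild covers produce definable sets which are not finite unions of discs and annuli, and there is no general cancellation law for definable bijections. We construct a division operator directly. We partition a set into very small closed balls, use an Artin--Schreier equation to select one residue class in each, and show that the result does not depend on the choices, up to explicit error terms. This is done in Section \ref{sec:one}.

\subsection*{Notation and terminology.}

Throughout, $K$ has a non-trivial henselian valuation $v$, of any rank, with valuation ring $\cO$, maximal ideal $\gm$, value group $\Gamma$ and residue field $\F_q$ of characteristic $p$. We write $G_K$ for its absolute Galois group. For $\lambda\in K^\times$ we call $x+\lambda\cO$ a \emph{closed ball} and $x+\lambda\gm$ an \emph{open ball}. The $q$ cosets of $\lambda\gm$ in $x+\lambda\cO$ are its \emph{residue balls}.

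A variety is a separated scheme of finite type. We use freely the implicit function theorem for henselian fields: an \'etale morphism is a local homeomorphism on $K$-points, and regular functions are strictly differentiable in \'etale coordinates.

``Definable'' means definable with parameters in the language of valued fields. As $\cO$ is definable in the ring $K$ \cite{Fe}, the language of rings gives the same sets. The dimension of a definable set $X\subset K^n$ is that of its Zariski closure. We let $G_d=G_d(K)$ be the Grothendieck group of definable sets of dimension at most $d$, taken up to definable bijection, under disjoint union. Cartesian product gives biadditive maps $G_d\times G_e\to G_{d+e}$. The \emph{Grothendieck ring} is $K_0(K)=\varinjlim G_d$. The class of a point is written $1$.

An \emph{Euler characteristic} with values in a commutative ring $R$ is a ring homomorphism $\psi:K_0(K)\to R$. It is \emph{non-trivial} if $R\neq0$. It is \emph{strong} if $\psi(X)=c\,\psi(Y)$ whenever there is a definable map $X\to Y$ on all of whose fibres $\psi$ takes the value $c$.

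\section{Maximally ramified fields}\label{sec:fields}

We call $K$ \emph{maximally ramified} if every finite extension of $K$ is unramified, meaning that its degree equals its residue degree. Equivalently, $K$ is perfect and $G_K\to G_{\F_q}$ is an isomorphism. The condition says that $K$ has only one extension of each degree, so it passes to elementary extensions. Examples are the fields $\F_q((t^\Gamma))$ with $\Gamma$ divisible, and the fixed field, in an algebraic closure of a local field, of any element of the Weil group outside inertia.

Until Section \ref{sec:strong} we assume that $K$ is maximally ramified. Then $\Gamma$ is divisible. We write $\varphi\in G_K$ for the arithmetic Frobenius.

Put $P=(K^\times)^{q-1}$. By Hensel's lemma $K^\times=\mu_{q-1}\times P$, and $v:P\to\Gamma$ is surjective with kernel $1+\gm$. In particular $P$ is uniquely divisible by every integer prime to $p$. For an interval $I\subset\Gamma$ put $P_I=P\cap v^{-1}(I)$, and set $P_+=P_{(0,\infty)}$. Define
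\[ b=[\gm],\qquad u=[P_+]. \]
For $\gamma>0$ the following relations hold in $G_1$:
\begin{equation}\label{eq:rel}
 b=1+(q-1)u,\qquad [K]=(q+1)b-1,\qquad p\,([P_{(0,\gamma)}]+b)=0.
\end{equation}
The first two follow from $\gm-\{0\}=\mu_{q-1}\times P_+$ and from the bijection $x\mapsto1/x$ between $K-\cO$ and $\gm-\{0\}$. For the third, $x\mapsto x^{p+1}$ identifies $P_{(0,\gamma)}$ with $P_{(0,(p+1)\gamma)}$. The latter consists of $p+1$ translates of $P_{(0,\gamma)}$ and $p$ cosets of $1+\gm$.

Maximally ramified fields are tame in the sense of \cite{Ku}. Theorem 1.4 of \cite{Ku} states that an extension of tame fields is elementary if the induced extensions of value groups and residue fields are. So every extension of maximally ramified fields with the same residue field is elementary.

\begin{lem}\label{lem:kuhl}
\begin{enumerate}
\item Let $a$ be a tuple in an elementary extension $K'$ of $K$, and let $A$ be the relative algebraic closure of $K(a)$ in $K'$. Then $A$ is maximally ramified and $K\prec A\prec K'$.
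\item Let $f$ be a definable map from a closed ball to itself with $v(f(y)-f(z))>v(y-z)$ for all $y\neq z$. Then $f$ has a fixed point.
\end{enumerate}
\end{lem}

\begin{proof}
The field $A$ is perfect and henselian, and the isomorphism $G_{K'}\to G_{\F_q}$ factors through a surjection $G_{K'}\to G_A$. This proves (1). A maximal immediate extension of $K$ is maximally ramified, hence an elementary extension. It is spherically complete, so the fixed point theorem of \cite{PC} applies to it. This proves (2).
\end{proof}

By (1), the values of a definable function are algebraic over $K$ and its arguments. By compactness, $\dim X$ is the largest transcendence degree over $K$ of a point of $X$ in an elementary extension. Hence definable bijections preserve dimension.

Let $U$ be an affine variety, $G$ a finite group and $Y\to U$ a $G$-torsor. For $g\in G$ let $Y^g$ be the twist of $Y$ with
\[ Y^g(K)=\{y\in Y(\barK):\varphi(y)=gy\}, \]
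and let $U_g\subset U(K)$ be the image of $Y^g(K)$. The centralizer $Z_g$ of $g$ acts freely on $Y^g$, and $U_g=Y^g(K)/Z_g$. The sets $U_g$ are open and definable. They partition $U(K)$ as $g$ runs over the conjugacy classes of $G$.

The next statement has the shape of the Galois stratification of pseudofinite fields \cite{FJ}. Closely related elimination theorems are proved in \cite{AB}.

\begin{prop}\label{prop:galois}
Let $V$ be an affine variety and $X\subset V(K)$ a definable set. Then $V$ has a finite partition into smooth connected affine subvarieties $U$, each equipped with a torsor, such that $X\cap U(K)$ is a union of sets $U_g$.
\end{prop}

\begin{proof}
Sets of the stated form make up a Boolean algebra, and their descriptions persist in an elementary extension $K'$. By compactness it is enough to show that two points $a,a'\in V(K')$ which lie in the same such sets have the same type over $K$.

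The two points have the same locus, so we may identify $K(a)$ and $K(a')$ with one field $E$. The two images of $\varphi\in G_{K'}$ in $G_E$ are conjugate in every finite quotient, hence conjugate. Their fixed fields in $\overline E$ are the relative algebraic closures $A,A'$ of $K(a),K(a')$ in $K'$. So there is a $K$-isomorphism $A\to A'$ taking $a$ to $a'$. It respects the valuations: two henselian valuations with finite residue fields are comparable, by F.~K.~Schmidt's theorem, and therefore equal. Now apply Lemma \ref{lem:kuhl}(1).
\end{proof}

\begin{prop}\label{prop:skolem}
If $K$ has characteristic $p$, every definable surjection has a definable section.
\end{prop}

\begin{proof}
Let $K'$ be a sufficiently saturated and homogeneous elementary extension, and let $a$ and $A$ be as in Lemma \ref{lem:kuhl}. We show that $A$ is the definable closure of $K(a)$. Since $A\prec K'$, the proposition then follows by compactness. It suffices to show that every automorphism of the valued field $A$ over $K(a)$ is trivial.

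Extend such an automorphism to $\tau\in G_{K(a)}$. After multiplying by an element of $G_A$, we may assume that $\tau$ acts trivially on $\overline\F_q$. It normalizes $G_A\cong G_{\F_q}$, and hence centralizes it. The tame character of $\tau$ sends $v(x)$ to the residue of $\tau(x)/x$. Here $x$ may be taken in $A$, so this is a homomorphism from a divisible group to $\F_q^\times$, and it is trivial. Thus $\tau$ lies in wild inertia and generates a pro-$p$ group $T$.

Now $G_{K(a)}$ contains $T\times G_A$, and so contains $T\times\Z_p$. Pro-$p$ subgroups of the absolute Galois group of a field of characteristic $p$ are free. Hence $T=1$.
\end{proof}

\begin{cor}\label{cor:group}
Suppose that $K$ has characteristic $p$, and let $d\geq1$.
\begin{enumerate}
\item If all fibres of a definable map $X\to Y$ have $n$ elements, then $X$ is in definable bijection with $n$ copies of $Y$.
\item Every definable set of dimension at most $d$ embeds definably in every definable set of dimension $d$.
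\item Every element of $G_d$ is the class of a definable set of dimension $d$, which is unique up to definable bijection.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), remove sections one at a time. The same argument and Noether normalization embed a set of dimension at most $d$ in finitely many copies of $K^d$. These embed in $\gm^d$, because $K$ embeds in $q+1$ copies of $\gm$ and $\gm$ contains arbitrarily many disjoint open balls. By Proposition \ref{prop:galois}, a set of dimension $d$ contains a non-empty open set of points of a smooth $d$-dimensional variety, and hence a copy of $\gm^d$. This gives (2).

Let $S_d$ be the commutative semigroup of definable sets of dimension exactly $d$, up to definable bijection. Given $X,Y\in S_d$, embed $X\sqcup X$ in $Y$. This shows that $X+Z=Y$ has a solution $Z\in S_d$, so $S_d$ is a group. Any set of dimension at most $d$ can be moved into $S_d$ by adding $K^d$. It follows that $S_d\to G_d$ is an isomorphism.
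\end{proof}

We finish with semistable models. Let $C$ be a smooth projective geometrically connected curve over $K$, and $D\subset C$ a reduced divisor of degree at least $3$. By \cite{Kn}, the pair $(C,D)$ has a stable model over a finite extension of $K$, unique up to unique isomorphism. That extension is unramified, so the model descends to a proper flat nodal curve $\cC$ over $\cO$. Automorphisms of $(C,D)$ extend to $\cC$. The closure of $D$ is \'etale over $\cO$ and lies in the smooth locus.

For $z\in\cC(\F_q)$, let $\tube z\subset C(K)$ be the set of points reducing to $z$, and let $\cR_z$ be the henselized local ring at $z$. Elements of $\cR_z$ give definable functions on $\tube z$. If $z$ is smooth, any \'etale coordinate at $z$ identifies $\tube z$ with $\gm$. If $z$ is a node, then by \cite[1.3.2]{SGA7} the ring $\cR_z$ is the henselization at the origin of $\cO[x_1,x_2]/(Q(x)-a)$. Here $Q$ is a quadratic form with non-degenerate reduction and $0\neq a\in\gm$. Thus
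\begin{equation}\label{eq:node}
 \tube z\ \cong\ \{x\in\gm\times\gm:Q(x)=a\}.
\end{equation}
The form $Q$ represents every unit over $\cO$, and $v(a)\in2\Gamma$. So in both cases $\tube z$ is non-empty.

\section{Two Euler characteristics}\label{sec:chi}

Fix a prime $\ell\neq p$, and let $F$ be either $\varphi^{-1}$ or $\varphi$. For a variety $V$ over $K$ or $\F_q$, let $L(V)$ be the alternating sum of the traces of $F$ on the geometric compactly supported $\Q_\ell$-cohomology of $V$. If $V$ is finite, $L(V)$ is the number of its rational points.

\begin{lem}\label{lem:pointless}
If $Y$ is a smooth curve with $Y(K)=\emptyset$, then $L(Y)=0$.
\end{lem}

\begin{proof}
Geometric components which are moved by $F$ contribute nothing, so we may assume that $Y$ is geometrically connected. Let $C$ be its smooth compactification. It has no $K$-points, since otherwise it would have infinitely many. Hence $L(Y)=L(C)$. Choose a model $\cC$ as above, with special fibre $C_0$. Since each $\tube z$ is non-empty, $C_0(\F_q)=\emptyset$.

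Take coefficients $\Z/\ell^n$. By proper and smooth base change, the cone of the specialization map from the cohomology of $C_0$ to that of $C$ is a direct sum indexed by the geometric nodes. As $F$ fixes no node, $L(C)=L(C_0)$. For the same reason $L(C_0)=L(C_1)$, where $C_1$ is the normalization of $C_0$. Finally, $L(C_1)$ equals $\#C_1(\F_q)$ if $F=\varphi^{-1}$, and equals $q^{-1}\#C_1(\F_q)$ if $F=\varphi$, by Poincar\'e duality. Both are zero.
\end{proof}

\begin{prop}\label{prop:fubini}
Let $W_i\to\A^m$ be finitely many morphisms of varieties, and let $c_i\in\Q_\ell$. If $\sum c_iL(W_{i,x})=0$ for all $x\in K^m$, then $\sum c_iL(W_i)=0$.
\end{prop}

\begin{proof}
We follow the reduction to curves in \cite{Rapport}. Let $\Lambda=\Z/\ell^n$. Let $\cF$ be a formal integer combination of constructible complexes of $\Lambda$-modules of finite Tor-dimension on $\A^m$. We claim that if $F$ has trace zero on the stalk of $\cF$ at every $x\in K^m$, then it has trace zero on $R\Gamma_c(\A^m_{\barK},\cF)$. The proposition follows by clearing denominators and applying the claim, for every $n$, to the direct images with compact support of the constant sheaves on the $W_i$.

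Projection to $\A^{m-1}$ and proper base change reduce the claim to $m=1$. By \cite[4.6]{Rapport} we may take $\cF$ to be a combination of flat constructible sheaves. Choose a dense open $U\subset\A^1$ and a $G$-torsor $Y\to U$ on which they all become constant. The complement of $U$ contributes the sum of the traces at its rational points, which is zero.

The complexes $R\Gamma_c(Y_{\barK},\Z/\ell^k)$ are perfect over $\Z/\ell^k[G]$. The calculus of non-commutative traces \cite[\S\S4--6]{Rapport} therefore shows that $L(Y^g)/\#Z_g\in\Z_\ell$, and that the trace of $F$ on $R\Gamma_c(U_{\barK},\cF)$ is
\[ \sum_{[g]}\frac{L(Y^g)}{\#Z_g}\,\mu(g). \]
Here the sum is over conjugacy classes, and $\mu:G\to\Lambda$ is the character of the virtual representation given by $\cF$, or of its dual, according to the choice of $F$. The same formula over a point $x\in U_g$ shows that $\mu(g)$ is the trace on the stalk at $x$. So $\mu(g)=0$ if $U_g\neq\emptyset$. If $U_g=\emptyset$, then $L(Y^g)=0$ by Lemma \ref{lem:pointless}.
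\end{proof}

\begin{prop}\label{prop:chi}
There is a strong Euler characteristic $\chi=(\chi_+,\chi_-)$ on $K$, with values in $\Q_\ell^2$, such that
\begin{equation}\label{eq:values}
 \chi(K)=(q,q^{-1}),\qquad\chi(b)=(1,q^{-1}),\qquad\chi(u)=(0,-q^{-1}).
\end{equation}
\end{prop}

\begin{proof}
Let $X\subset K^m$ be definable. By Proposition \ref{prop:galois}, its indicator function can be written as $x\mapsto\sum c_i\,\#W_{i,x}(K)$, with $c_i\in\Q$ and $W_i\to\A^m$ quasi-finite. Put $\chi_\pm(X)=\sum c_iL(W_i)$, computed with $F=\varphi^{\mp1}$. This is well defined by Proposition \ref{prop:fubini}. It is additive and invariant under permutations of coordinates, and it is multiplicative by the K\"unneth formula.

Suppose that $X\subset Y\times K^n$ and that $\chi_\pm(X_y)=c$ for all $y\in Y$. We have $\chi_\pm(X_y)=\sum c_iL(W_{i,y})$ for every $y$, so Proposition \ref{prop:fubini} gives $\chi_\pm(X)=c\,\chi_\pm(Y)$. Apply this to the two projections from the graph of a definable map. We find that $\chi_\pm$ is invariant under definable bijections, and strong. Finally $\chi_\pm(K)=L(\A^1)=q^{\pm1}$, and the other values follow from \eqref{eq:rel}.
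\end{proof}

\section{The one-dimensional case}\label{sec:one}

We first treat invariants for which division by $p$ is allowed. This works in any characteristic.

\begin{prop}\label{prop:span}
Let $M$ be a $\Z[1/p]$-module and $\psi:G_1\to M$ a homomorphism. Suppose that $\psi(X)=n\psi(X')$ whenever there is a definable map $X\to X'$ all of whose fibres have $n$ elements. Then $\psi$ takes values in $M_0=\Z[1/p]\psi(b)+\Z[1/p]\psi(u)$.
\end{prop}

\begin{proof}
By \eqref{eq:rel}, $M_0$ contains $\psi(1)$ and $\psi(P_{(0,\gamma)})$. By Proposition \ref{prop:galois} it is enough to consider $Y(K)/H$, where $H$ is a finite group acting freely on a smooth affine curve $Y$. For a prime $r\neq p$, let $H_r$ be a Sylow $r$-subgroup. Then
\[ [H:H_r]\,\psi(Y(K)/H)=\psi(Y(K)/H_r), \]
and these indices generate the unit ideal of $\Z[1/p]$. So we may assume that $p\nmid\#H$.

Passing to a component and its stabilizer, and removing finitely many orbits, we may assume that $Y=C-D$ with $(C,D)$ as in Section \ref{sec:fields}. Then $H$ acts on $\cC$. It remains to consider $(\tube z-D)/H_z$, where $z\in\cC(\F_q)$ has stabilizer $H_z$.

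Suppose that $z$ is smooth. Lift the character of $H_z$ on the cotangent line of the special fibre to $\mu_{q-1}\subset\cO^\times$, and average an \'etale coordinate against it. We obtain a bijection $\tube z\cong\gm$ under which $H_z$ acts by multiplication by this character. In particular $H_z$ has a fixed point in $\tube z$. Now $\tube z$ contains at most one point of $D$, and the action is free off $D$. If $H_z=1$, our set is therefore $\gm$ with at most one point removed. Otherwise it is $(\gm-\{0\})/\mu_n$ for some $n\mid q-1$, which consists of $(q-1)/n$ copies of $P_+$.

Suppose that $z$ is a node, so that $\tube z$ misses $D$. Use the coordinates \eqref{eq:node} and put $\gamma=v(a)/2$. For $x\in\tube z$ choose $\lambda\in P$ with $v(\lambda)=\min v(x_i)$, and let $\ac(x)\in\F_q^2-\{0\}$ be the residue of $x/\lambda$. It does not depend on $\lambda$. Consider a non-empty fibre $\ac^{-1}(w)$. If $Q(w)\neq0$, then $v(\lambda)=\gamma$ on it, and Hensel's lemma identifies it with $\gm$. If $Q(w)=0$, we may take $Q=x_1x_2$, and one of the coordinates identifies it with a translate of $P_{(0,\gamma)}$. So it suffices to show that $H_z$ permutes the non-empty fibres freely.

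The ideal $(x_1,x_2)\subset\cR_z$ is the first Fitting ideal of the relative differentials, so $H_z$ preserves it. Each $h\in H_z$ therefore acts on the vector $x$ by a matrix in $GL_2(\cR_z)$, and on $\ac(x)$ by the reduction of that matrix. Thus $H_z$ permutes the fibres.

Suppose that $h$ fixes $w=\ac(y)$, and choose $\lambda$ for $y$ as above. Then $h$ acts on $\cR_z[x_1/\lambda,x_2/\lambda]$ and fixes the closed point $x/\lambda=w$ above $z$. The henselization at this point is that of the conic $Q(x')=a/\lambda^2$ at $w$, where the conic is smooth. By the averaging argument above, $h$ has a fixed point in $\tube z$. Hence $h=1$.
\end{proof}

For the rest of this section and the next, $K$ has characteristic $p$, so that $\F_q\subset K$. Since $H^1(G_{\F_q},\F_q)\to H^1(G_K,\F_q)$ is an isomorphism, Artin--Schreier theory gives
\[ K=\F_q\oplus\{y^q-y:y\in K\}. \]
Let $\theta:K\to\F_q$ be the projection. It is definable and additive, and on $\cO$ it is the residue map, by Hensel's lemma.

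A \emph{gauge} on a definable set $X\subset K$ is a definable function $s:X\to K^\times$ such that, for each $x\in X$,
\begin{itemize}
\item the ball $x+s(x)\cO$ is contained in $X$; and
\item $v(s(y)-s(z))>v(y-z)$ for all distinct $y,z$ in this ball.
\end{itemize}
Then $s$ is constant modulo $1+\gm$ on each of these balls. So they partition $X$, and we call them the \emph{$s$-balls}. A \emph{transversal} for $s$ is a definable set $T\subset X$ which meets each $s$-ball in exactly one residue ball.

\begin{lem}\label{lem:gauge}
Let $s$ be a gauge on $X$ with a transversal $T$. In $G_1$ we have:
\begin{enumerate}
\item $[X]=q[T]$;
\item $[T']=[T]$ for every other transversal $T'$ for $s$;
\item $[T']=[T]$ if $T'$ is a transversal for a gauge $s'$ on $X$ such that $v(s')>v(s)$ and $v(s')$ is constant on each $s$-ball.
\end{enumerate}
\end{lem}

\begin{proof}
For $c\in\F_q$ put $\tau_c(x)=x+cs(x)$. This maps each $s$-ball isometrically into itself. It is onto, by Lemma \ref{lem:kuhl}(2) applied to $y\mapsto z-cs(y)$. As $c$ varies, it carries a given residue ball onto each of the $q$ residue balls once. So the sets $T_c=\tau_c(T)$ partition $X$, which gives (1). For (2), send $x\in T$ to the unique $\tau_c(x)$ lying in $T'$.

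In (3), each $T_c$ is a union of $s'$-balls, and $\tau_c$ permutes the $s'$-balls and their residue balls. Hence $\tau_c(T\cap T')$ and $T_c\cap T'$ are both transversals for $s'$ on $T_c$. By (2) and then (1),
\[ [T']=\sum_c[T_c\cap T']=q[T\cap T']=[T].\qedhere \]
\end{proof}

\begin{prop}\label{prop:divide}
Multiplication by $p$ is bijective on $G_1$.
\end{prop}

\begin{proof}
\emph{Step 1: the error terms.} If $\lambda$ is a constant gauge on a ball $B$, then $\{x\in B:\theta(x/\lambda)=0\}$ is a transversal. By Lemma \ref{lem:gauge} and affine changes of variable, all transversals for constant gauges on open balls have one class $\beta$, and $q\beta=b$. On closed balls they have class $q\beta$.

Put $\kappa=[\ker\theta]$, so that $q\kappa=[K]$, and let $N=\Z\beta+\Z\kappa\subset G_1$. By \eqref{eq:rel},
\begin{equation}\label{eq:point}
 1=q\bigl((q+1)\beta-\kappa\bigr)\in qN.
\end{equation}
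The vectors $\chi(\beta)=(q^{-1},q^{-2})$ and $\chi(\kappa)=(1,q^{-2})$ are independent, so $N$ is torsion-free.

\emph{Step 2: standard gauges.} Choose a finite set $\Sigma\subset\cO$ and disjoint closed balls $B_a=a+\mu_a\cO\subset\cO$ for $a\in\Sigma$. Choose a positive integer $n\equiv-1\pmod{p(q-1)}$, and a non-zero $\lambda\in\gm$ with $v(\lambda)>v(\mu_a)$ for all $a$. On $\cO-\Sigma$ define
\[
(s(x),f(x))=\begin{cases}
\bigl(\lambda(x-a)^{n+1},\ \lambda^{-1}(x-a)^{-n}\bigr)&\text{if }x\in B_a,\\
(\lambda,\ x/\lambda)&\text{if }x\notin\bigcup B_a.
\end{cases}
\]
Then $s$ is a gauge, and the binomial theorem gives
\begin{equation}\label{eq:shift}
 f(x+ws(x))\equiv f(x)+w\pmod\gm\qquad(w\in\cO).
\end{equation}
So $T_s=\{x:\theta(f(x))=0\}$ is a transversal. We call such gauges \emph{standard}.

We claim that $[T_s\cap B]\in N$ for every closed ball $B\subset\cO$ which meets $\Sigma$. Suppose first that $B\subset B_a$. The map $x\mapsto x^{-n}$ is bijective on $K^\times$, so $f$ maps $B-\{a\}$ bijectively onto the complement of an open ball containing $\cO$. The class is then $\kappa-\beta$. Otherwise $B$ contains some number $j\geq1$ of the $B_a$ and misses the others, and the class is $(1-j)q\beta+j(\kappa-\beta)$.

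We also claim that standard gauges can be made arbitrarily fine. That is, given a definable function $g:X\to K^\times$ with $X\subset\cO$, there is a standard gauge with $v(s)>v(g)$ on $X-\Sigma$, and $\Sigma$ may be taken to contain any given finite set. Indeed, the graph of $g$ has dimension at most one. So $\sum a_i(x)g(x)^i=0$ for some $a_i\in\cO[x]$ with $a_0\neq0$, and this implies $v(g(x))\leq v(a_0(x))$. Let $\Sigma$ contain the roots of $a_0$ in $\cO$. For any other root $\alpha\in\barK$, the function $v(x-\alpha)$ is bounded above on $\cO$. (If $\alpha\notin K$, it is bounded by $v(\alpha-\alpha')$ for a conjugate $\alpha'\neq\alpha$.) It now suffices to take $n$ and $v(\lambda)$ large.

\emph{Step 3: the division operator.} Let $X\subset\cO$ be definable. By Proposition \ref{prop:galois}, a cofinite subset of $X$ is open. On it, Proposition \ref{prop:skolem} provides a definable function $g$ to $K^\times$ with $x+g(x)\cO\subset X$. By Step 2, some cofinite subset of $X$ therefore carries a gauge $s$ with a transversal $T$. Let $\delta(X)$ be the class of $T$ in $G_1/N$.

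This does not depend on the cofinite subset, the gauge or the transversal. To see this, take a standard gauge $s'$ such that $s$ is defined and $v(s')>v(s)$ on $X-\Sigma$. One $s'$ will serve for any two choices, so it is enough to show that $[T]\equiv[T_{s'}\cap X]$ modulo $N$.

An $s$-ball which misses $\Sigma$ either lies in some $B_a-\{a\}$ or misses all the $B_a$. So $v(s')$ is constant on it, and Lemma \ref{lem:gauge}(3) applies on the union of these balls. There remain finitely many $s$-balls $B$ meeting $\Sigma$. For each of them $[T\cap B]=b\in N$, and $[T_{s'}\cap B]\in N$ by Step 2. Thus $\delta$ is well defined. It is additive, since gauges on disjoint sets can be combined.

\emph{Step 4: invariance.} Let $h:X\to X'$ be a definable bijection between subsets of $\cO$. We show that $\delta(X)=\delta(X')$. We may cut $X$ into pieces and discard finite sets. By Proposition \ref{prop:galois}, we may then assume that the graph of $h$ is a non-empty open subset of $U(K)$, for a smooth connected curve $U\subset\A^2$.

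Each of the two coordinates on $U$ is a $p^i$-th power, for some $i\geq0$, of a function with non-zero differential. The automorphism $x\mapsto x^p$ of $K$ transports gauges and transversals, so it preserves $\delta$. We may therefore replace the coordinates by these functions, and assume after shrinking $U$ that both are \'etale.

Now $X$ is open, $h$ is strictly differentiable, and its derivative $h'$ is definable, nowhere zero and locally Lipschitz. By Proposition \ref{prop:skolem} there is a definable $g:X\to K^\times$ such that $x+g(x)\cO\subset X$ and, for distinct $y,z$ in this ball,
\begin{align*}
 v\bigl(h(y)-h(z)-h'(x)(y-z)\bigr)&>v\bigl(h'(x)(y-z)\bigr),\\
 v\bigl(g(x)(h'(y)-h'(z))\bigr)&>v\bigl(h'(x)(y-z)\bigr).
\end{align*}
Take a gauge $s$ on a cofinite subset of $X$, with $v(s)>v(g)$ and with a transversal $T$. By the first inequality, $h$ multiplies all distances in the $s$-ball of $x$ by the same factor. It maps this ball onto $h(x)+h'(x)s(x)\cO$: to solve $h(y)=w$, apply Lemma \ref{lem:kuhl}(2) to $y\mapsto y-(h(y)-w)/h'(x)$.

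By the second inequality, $v(h')$ is constant on the $s$-ball, and both terms on the right of
\[ h'(y)s(y)-h'(z)s(z)=h'(y)\bigl(s(y)-s(z)\bigr)+s(z)\bigl(h'(y)-h'(z)\bigr) \]
have valuation greater than $v(h(y)-h(z))$. Thus $h(x)\mapsto h'(x)s(x)$ is a gauge on a cofinite subset of $X'$, with transversal $h(T)$. Hence $\delta(X')=\delta(X)$.

\emph{Step 5: conclusion.} By Corollary \ref{cor:group}(2), $\delta$ defines a homomorphism $G_1\to G_1/N$. By Lemma \ref{lem:gauge}(1), $q\delta(c)\equiv c$ modulo $N$ for all $c\in G_1$. If $qc=0$, it follows that $c\in N$, and so $c=0$. Also $[X]$ differs from $q[T]$ by a multiple of the class of a point, so $qG_1=G_1$ by \eqref{eq:point}.
\end{proof}

\begin{cor}\label{cor:one}
The group $G_1$ is a free $\Z[1/p]$-module with basis $b,u$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:divide} and Corollary \ref{cor:group}(1), Proposition \ref{prop:span} applies to the identity map of $G_1$. So $b$ and $u$ generate. They are independent by \eqref{eq:values}.
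\end{proof}

\section{The general case}\label{sec:general}

We continue to assume that $K$ is maximally ramified of characteristic $p$.

\begin{thm}\label{thm:general}
For every $d\geq1$, the map $\chi$ is an isomorphism from $G_d$ onto $\Z[1/p]^2$.
\end{thm}

We record its consequence, Theorem \ref{thmA}, and then turn to the proof.

\begin{cor}\label{cor:class}
Two definable sets are in definable bijection if and only if they have the same dimension and the same $\chi$. In each positive dimension $\chi$ takes every value in $\Z[1/p]^2$, and $\chi:K_0(K)\to\Z[1/p]^2$ is a ring isomorphism.
\end{cor}

\begin{proof}
On finite sets $\chi_\pm$ is the cardinality. In positive dimension, combine Theorem \ref{thm:general} with Corollary \ref{cor:group}(3). The last statement follows by passing to the limit over $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $X\subset K^d\times K$ be definable. We claim that $K^d$ has a finite definable partition into sets $Y_j$, on which $[X_y]\in G_1$ takes a constant value $c_j$, such that
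\begin{equation}\label{eq:fibres}
 [X]=\sum_j[Y_j]\,c_j\quad\text{in }G_{d+1}.
\end{equation}
Let $y$ be a $d$-tuple in an elementary extension, and let $A$ be the relative algebraic closure of $K(y)$. Corollary \ref{cor:one} applies to both $K$ and $A$, so $G_1(K)\to G_1(A)$ is surjective. By Corollary \ref{cor:group}(3), there is an $A$-definable bijection from $X_y\sqcup\gm$ to a one-dimensional set $S$ defined over $K$. By the proof of Proposition \ref{prop:skolem}, this bijection is definable over $K(y)$. Compactness now gives a partition into sets $Y_j$, and sets $S_j$, with definable bijections
\[ X|_{Y_j}\sqcup(Y_j\times\gm)\ \cong\ Y_j\times S_j \]
over $Y_j$. This proves the claim, with $c_j=[S_j]-b$.

By Corollary \ref{cor:group}(2) and induction, $G_d$ is generated by products of $d$ elements of $G_1$. Write $G_1=E_+\oplus E_-$, where
\[ E_+=\Z[1/p](u+b),\qquad E_-=\Z[1/p]u. \]
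We show that $E_+\cdot E_-=0$ in $G_2$. Since we do not yet know that $G_2$ is torsion-free, we must prove $(u+b)\cdot q^{-k}u=0$ for every $k$. This suffices by biadditivity.

Choose positive integers $n_1<\dots<n_k$ congruent to $-1$ modulo $p$. Put $X_0=P_+$ and
\[ X_i=\{x\in X_{i-1}:\theta(x^{-n_i})=0\}. \]
By induction and the computation \eqref{eq:shift}, the function $x^{n_i+1}$ is a gauge on $X_{i-1}$ with transversal $X_i$. The valuation is constant on its balls. So for every $\gamma\geq0$, Lemma \ref{lem:gauge}(1) gives
\[ [X_k\cap P_{(\gamma,\infty)}]=q^{-k}[P_{(\gamma,\infty)}]=q^{-k}u. \]
Consider
\[ W=\{(x,y)\in X_k\times P:0\leq v(y)<v(x)\}. \]
Its fibre over $x\in X_k$ is $P_{[0,v(x))}$, whose class is zero by \eqref{eq:rel}. Its fibre over $y\in P_{[0,\infty)}$ has class $q^{-k}u$, and $[P_{[0,\infty)}]=u+b$. Applying \eqref{eq:fibres} to the two projections gives $0=[W]=(u+b)\cdot q^{-k}u$.

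It follows that $E_+^{\otimes d}\oplus E_-^{\otimes d}\to G_d$ is surjective. We have $\chi(u+b)=(1,0)$ and $\chi(u)=(0,-q^{-1})$. So the composite of this surjection with $\chi$ is an isomorphism onto $\Z[1/p]^2$, and the theorem follows.
\end{proof}

\section{Strong Euler characteristics}\label{sec:strong}

Now $K$ is any henselian field with residue field $\F_q$, of either characteristic.

\begin{thm}\label{thm:strong}
\begin{enumerate}
\item If $K$ has a non-trivial strong Euler characteristic, then $K$ is maximally ramified.
\item If $K$ is maximally ramified, then $\chi$ takes values in $\Z[1/p]^2$. The map $\rho\mapsto\rho\circ\chi$ is a bijection from ring homomorphisms $\Z[1/p]^2\to R$ to strong Euler characteristics with values in $R$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:units}
Let $\psi$ be a strong Euler characteristic with values in $R$. Then $\psi(\gm)\in R^\times$. If $\Gamma$ is divisible, then $p\in R^\times$.
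\end{lem}

\begin{proof}
Put $c=\psi(\gm)$. Split the pairs $(x,y)$ of non-zero elements of $\gm$ according to whether $y/x\in\gm$ or $x/y\in\cO$. This gives
\[ (c-1)^2=(c-1)^2+(c-1)(qc-1), \]
so $c(q+1-qc)=1$.

If $\Gamma$ is divisible, choose $\gamma>0$ with $p\gamma\leq v(p)$, and let $B=\{x:v(x)>-\gamma\}$. Put $f(x)=x^p-x$. For $x\in B$, the polynomial $f(x+T)-f(x)$ lies in $\cO[T]$ and reduces to $T^p-T$. So it has $p$ distinct roots in $\cO$. Hence $f$ is $p$-to-one from $B$ onto its image, and $c=\psi(B)=p\,\psi(f(B))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
(1) Let $\psi$ be a strong Euler characteristic with values in $R\neq0$. Put $P=(K^\times)^{q-1}$ as before. The map $w=v/(q-1):P\to\Gamma$ is surjective with kernel $1+\gm$. For $I\subset\Gamma^n$ with definable preimage in $P^n$, put
\[ e(I)=\psi(w^{-1}(I))/\psi(\gm)^n. \]
This is additive, multiplicative, and invariant under translations and $GL_n(\Z)$. It satisfies the Fubini rule for coordinate projections, and it is $1$ on points. Since $[\alpha,\infty)$ and $[\alpha',\infty)$ are translates, $e([\alpha,\alpha'))=0$ for $\alpha\leq\alpha'$ in $\Gamma$.

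We first show that $\Gamma$ is divisible. (Compare \cite{BSV}, where the Grothendieck ring of a non-divisible ordered group is shown to vanish.) For $c\in\Gamma\otimes\Q$ put $j(c)=e([\alpha,c))$, where $\alpha\leq c$ lies in $\Gamma$ and intervals are taken in $\Gamma$. This depends only on $c$ modulo $\Gamma$, and $j(0)=0$. Cutting $[\alpha,c)^2$ along the diagonal gives $j(c)^2=j(c)$. If $c\notin\Gamma$, cutting a closed interval at $c$ gives $j(c)+j(-c)=1$.

For positive $c,c'\notin\Gamma$ consider the triangle
\[ \{(x,y)\in\Gamma^2:x<c,\ y<c',\ x+y\geq0\}, \]
and put $m=j(c)+j(c')-1$. The projection to $x$ has base $(-c',c)$, on which $e$ is $m$, and fibres $[-x,c')$. The projection to $z=x+y$ has base $[0,c+c')$ and fibres $(z-c',c)$, on which $e$ is again $m$. Hence
\[ m\,j(c')=m\,j(c+c'). \]
Now map $R$ to a field, so that $j$ takes only the values $0$ and $1$. If $\Gamma$ were not divisible, some $c$ would have $j(c)=1$. The last identity would then give $j(nc)=1$ for all $n\geq1$, which is false when $nc\in\Gamma$.

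So $\Gamma$ is divisible, and $p\in R^\times$ by Lemma \ref{lem:units}. Suppose that $E\neq K$ is a finite extension with residue field $\F_q$. Then $E/K$ is immediate. Choose $z\in E-K$ with $v(z)>0$. The function $x\mapsto v(x-z)$ is definable, by means of the norm. Its image $I$ on $\gm$ is an initial segment of $(0,\infty)$, with no largest element because $E/K$ is immediate. Its fibre over $\gamma\in I$ is $\{x:v(x-x_0)=\gamma\}$, for any $x_0\in K$ with $v(x_0-z)>\gamma$. On this fibre $\psi$ is $(q-1)\psi(\gm)$.

Computing $\psi$ of $\{(x,y)\in\gm\times P:v(x-z)=w(y)\}$ by its two projections, we obtain
\[ (q-1)\,e(I)=1. \]
On the other hand $e((0,\gamma))=-1$ for $\gamma\in I$. So cutting $I^2$ along the diagonal gives $e(I)^2=-e(I)$. Since $e(I)$ is a unit it equals $-1$, and then $q=0$ in $R$. This contradicts $p\in R^\times$.

Thus $K$ has no proper finite extension of residue degree one. The same holds for each finite extension $K'$ of $K$, because the valued field $K'$ is definable in $K$ and inherits a non-trivial strong Euler characteristic. Taking $K'$ to be the maximal unramified subextension of an arbitrary finite extension proves (1).

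(2) Let $\psi$ be a strong Euler characteristic with values in $R$. Then $p\in R^\times$ by Lemma \ref{lem:units}. Splitting $P_+^2$ according to the sign of $v(x/y)$ gives $u^2=2u^2+ub$ in $K_0(K)$. By \eqref{eq:rel} this says that $u(1+qu)=0$, so $-q\psi(u)$ is idempotent. There is therefore a unique ring homomorphism $\rho_\psi:\Z[1/p]^2\to R$ with $\rho_\psi(\chi(u))=\psi(u)$. It also satisfies $\rho_\psi(\chi(b))=\psi(b)$.

Let $X\subset K^n\times K$ be definable, and let $y$ be an $n$-tuple in an elementary extension $K'$. Apply Proposition \ref{prop:span} over $K'$ to the universal homomorphism satisfying its hypotheses. We find integers $k\geq0$, $i$ and $i'$ such that
\[ p^k[X_y]=ib+i'u \]
follows from finitely many instances of additivity and of the rule for maps with fibres of constant finite size. The existence of parameters which make these instances valid is a first-order condition on $y$ over $K$.

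By compactness, $K^n$ has a finite definable partition into sets $Y_j$, with elements $c_j\in\Z[1/p]^2$, such that $\psi(X_y)=\rho_\psi(c_j)$ for all $y\in Y_j$ and all strong $\psi$. Hence
\[ \psi(X)=\sum_j\rho_\psi(c_j)\,\psi(Y_j). \]
By induction on $n$, there is a $c\in\Z[1/p]^2$ with $\psi(X)=\rho_\psi(c)$ for all strong $\psi$. Taking $\psi=\chi$ shows that $c=\chi(X)$. So $\chi$ takes values in $\Z[1/p]^2$, and $\psi=\rho_\psi\circ\chi$.

Finally, apply the partition statement to one variable at a time. It shows that in any definable family $\chi$ takes finitely many values, each on a definable set of parameters. Therefore $\rho\circ\chi$ is strong for every ring homomorphism $\rho$.
\end{proof}

\end{document}
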